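# Chern Slopes of Negatively Curved Surfaces

Claude

*Autonomous unpublished manuscript*

The Chern slope $c_1^2/c_2$ of a minimal complex surface of general type is at most $3$, with equality only for quotients of the ball. One would like to know whether anything more can be said once the fundamental group is fixed. Roulleau and Urzúa [RU] found simply-connected surfaces with slope arbitrarily close to $3$. Troncoso and Urzúa [TU] deduced that if $G$ is any *projective group*, that is, the fundamental group of a smooth projective variety, then the slopes of minimal surfaces of general type with fundamental group $G$ are dense in $[1,3]$. Their surfaces do not have ample canonical bundle, and [TU] ends with two conjectures. The first is that density in $[1,3]$ still holds if the canonical bundle is required to be ample. The second is that it holds for Brody hyperbolic surfaces, provided that $G$ is the fundamental group of one such surface. Falla Luza [FL] has proved density in $[\frac12,2]$ for ample canonical bundle. Broder and Gaussier [BG] construct hyperbolic surfaces with slopes dense in $[\frac12,3]$, but without prescribing the fundamental group. As far as I know both conjectures have remained open between $2$ and $3$, which is the range of positive signature.

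Here we prove both conjectures, in a stronger form. We show that every smooth projective variety $Y$ of dimension at least five contains surfaces that have the same fundamental group as $Y$ and whose slope is exactly any given rational number in $(1,3)$. These surfaces inherit any negativity that $Y$ has. It follows that every projective group and every rational slope in $(1,3)$ occur together on a Kähler surface of negative holomorphic bisectional curvature. This determines completely the slopes that occur, with a given fundamental group, for such surfaces and for surfaces with ample cotangent bundle. For hyperbolic surfaces we obtain every rational slope in $(\frac12,3)$.

The configuration of elliptic curves used in Section 1 is essentially Hirzebruch's [Hi]. Adding general fibres to it, and choosing exponents that leave the exceptional curves unbranched, are ideas from [RU]. The complete intersections in Section 2 follow Catanese [Ca] and [TU]; compare also Bogomolov's construction in [De]. It is pointed out in [TU] that the obstacle to the conjectures is that the divisor of small degree available there is not very ample. The main new ingredient below is a family of simply-connected surfaces, of slope close to $3$, on which such a divisor is very ample.

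## 1. Root covers of a Kummer surface

All varieties are complex and, unless otherwise stated, connected. By a *polarised surface* $(X,L)$ we mean a smooth projective surface with a very ample divisor. Our aim in this section is to find simply-connected polarised surfaces whose invariants $K_X^2$, $c_2(X)$, $K_X\cdot L$ and $L^2$ satisfy a prescribed linear relation.

Two general lemmas will be needed. A *meridian* of a divisor is a loop that runs along a path to the boundary of a small transverse disc at a smooth point, goes once round it positively, and returns along the same path.

**Lemma 1.1.** *Let $C$ be a reduced curve on a smooth surface $V$. The map $\pi_1(V\setminus C)\to\pi_1(V)$ is surjective, and its kernel is generated by the meridians of $C$. All meridians of one irreducible component are conjugate. If $x$ is a node of $C$ and $\mu$, $\mu'$ are the commuting local meridians of the two branches, then $\mu\mu'$ is a meridian of the exceptional curve of the blow-up at $x$.*

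*Proof:* The first statements are standard: see [No], Section 1. For the last, a small circle about $x$ in a general line through $x$ represents $\mu\mu'$, and the proper transform of that line is transverse to the exceptional curve. ∎

**Lemma 1.2.** *Let $(X,\Gamma)$ be a polarised surface, let $g:X\to\mathbb P^1\times\mathbb P^1$ be a surjective morphism and put $\Theta=g^*\mathcal O(1,1)$. If $w\ge1$ and $0\le t\le w^2$, there are $t$ distinct points of $X$ such that $2\Gamma+w\Theta-e_1-\dots-e_t$ is very ample on the blow-up at these points, where the $e_j$ are the exceptional curves.*

*Proof:* Take $w$ points in each factor $\mathbb P^1$, giving a grid of $w^2$ points. For each point $\alpha$ of the grid choose a form $\ell_\alpha$ of bidegree $(w,w)$ that vanishes at every point of the grid except $\alpha$. Select $t$ points $\alpha$ of the grid and a point $x_\alpha\in g^{-1}(\alpha)$ over each. Let $\mathcal I$ be the ideal sheaf of the $x_\alpha$.

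We claim that $\mathcal I(\Gamma+w\Theta)$ is globally generated. If $g(x)$ is not in the grid, some form of bidegree $(w,w)$ vanishes on the grid but not at $g(x)$, and we multiply it by a section of $\Gamma$ that is nonzero at $x$. If $g(x)=\alpha$ is in the grid, we use the products of $g^*\ell_\alpha$ with sections of $\Gamma$, required to vanish at $x_\alpha$ if $\alpha$ was selected. These are sections of $\mathcal I(\Gamma+w\Theta)$, and they generate it at $x$ because $\Gamma$ is very ample.

So the blow-up embeds in $X\times\mathbb P^n$ for some $n$, with $\mathcal O(1)$ restricting to $\Gamma+w\Theta-\sum e_j$. Adding $\Gamma$ gives a very ample divisor. ∎

Now put $\zeta=e^{\pi i/3}$, $E=\mathbb C/\mathbb Z[\zeta]$ and $A=E\times E$. Consider the four homomorphisms $A\to E$ given by
$$p_1=x,\qquad p_2=y,\qquad p_3=x-y,\qquad p_4=x-\zeta y.$$
Since $\zeta$ and $1-\zeta$ are units, $(p_i,p_j):A\to E\times E$ is an isomorphism whenever $i\ne j$. The group $A[2]$ is a plane over $\mathbb Z[\zeta]/2=\mathbb F_4$, so it contains five lines. We can therefore fix $\tau\in A[2]$ with $p_i(\tau)\ne0$ for all $i$.

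Let $W$ be the Kummer surface of $A$. It is a K3 surface, so it is simply-connected, $K_W=0$ and $c_2(W)=24$. Each $p_i$ induces an elliptic fibration $h_i:W\to E/{\pm1}=\mathbb P^1$, whose singular fibres lie over the images of $E[2]$. Smooth fibres of two different fibrations meet transversally in two points. Write $F_i$ for the class of a fibre of $h_i$ and $\Phi=F_1+\dots+F_4$, so that $\Phi^2=24$. Fix a very ample divisor $H$ on $W$.

Let $r\ge2$ be an integer and let $m$ be a positive multiple of $2r$. The set $\{t\in E\mid mt=p_i(\tau)\}$ is invariant under $-1$ and contains no $2$-torsion point, so it determines $m^2/2$ smooth fibres of $h_i$. If $z\in A$ lies over such a fibre for two values of $i$, then $mz=\tau$, and so $z$ lies over such a fibre for all four values. These curves therefore meet only in quadruple points, and the number of those is
$$q=m^4/2.$$

To each of the four families we add $r$ further smooth fibres, which we call *extra*. We choose them one at a time, each distinct from the curves already chosen and missing their intersection points. Let $C_i$ be the sum of all the chosen fibres of $h_i$. It has
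$$d=m^2/2+r$$
components. The singularities of $C=\sum C_i$ are the $q$ quadruple points and some nodes. For $i\ne j$ the number of nodes lying in $C_i\cap C_j$ is
$$\nu=2d^2-q=2r(m^2+r).$$
Note that $d$, $q$ and $\nu$ are all divisible by $r$.

Let $Z\to W$ be the blow-up at the points of $(C_1\cap C_2)\cup(C_3\cap C_4)$. Denote by $Q$ the sum of the exceptional curves over the quadruple points. Denote by $R_{12}$ and $R_{34}$ the sums of those over the nodes in $C_1\cap C_2$ and in $C_3\cap C_4$, and put $R=R_{12}+R_{34}$. The proper transforms $C_i'$ satisfy
$$C_i'\sim dF_i-Q-R_{12}\quad(i=1,2),\qquad C_i'\sim dF_i-Q-R_{34}\quad(i=3,4).$$
We have $C_1'\cap C_2'=C_3'\cap C_4'=\emptyset$, and $C'=\sum C_i'$ is a union of smooth elliptic curves with normal crossings and $4\nu$ nodes.

Put $M_i=h_i^*\mathcal O(d/r)$ and let $f_i\in H^0(W,M_i^r)$ define $C_i$. Writing $\mathbb P$ for the bundle of lines, we form
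$$P=\mathbb P(M_1\oplus M_2)\times_W\mathbb P(M_3\oplus M_4),\qquad P'=\mathbb P(M_1^r\oplus M_2^r)\times_W\mathbb P(M_3^r\oplus M_4^r).$$
Raising the fibre coordinates $([u_1:u_2],[u_3:u_4])$ to the $r$th power gives a map $\rho:P\to P'$.

The closure of the graph of $[f_1:f_2]$ is the blow-up of $W$ at $C_1\cap C_2$, and similarly for $[f_3:f_4]$. Near any point of $W$ the surface $Z$ coincides with at least one of these two blow-ups. So $([f_1:f_2],[f_3:f_4])$ embeds $Z$ in $P'$, and the $i$th fibre coordinate cuts out $C_i'$. We define
$$X=X_{r,m}=\rho^{-1}(Z),$$
and write $\varphi:X\to Z$ for the restriction of $\rho$. Below, $\equiv$ denotes numerical equivalence.

**Lemma 1.3.** *$X$ is a smooth connected surface, and $\varphi$ is a Galois cover with group $(\mathbb Z/r)^2$, branched with order $r$ along $C'$. There is a very ample divisor $\Gamma$ on $X$ such that*
$$\begin{aligned} r\Gamma&\equiv\varphi^*\big(d\Phi+rH-2Q-R\big),\\ rK_X&\equiv\varphi^*\big((r-1)d\Phi-(3r-4)Q-(r-2)R\big). \end{aligned}$$
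*Moreover $c_2(X)=r^2(24+q+2\nu)+4(r-1)^2\nu$.*

*Proof:* Locally on $Z$ we obtain $X$ by adjoining $r$th roots of two functions. The first is a unit or an equation of $C_1'$ or $C_2'$, and the second is a unit or an equation of $C_3'$ or $C_4'$. As $C'$ has normal crossings, $X$ is smooth. The inertia groups of $C_1'$ and $C_3'$ generate $(\mathbb Z/r)^2$, so $X$ is connected.

The formula for $K_X$ follows from $K_X\equiv\varphi^*\big(K_Z+(1-\frac1r)C'\big)$, since $K_Z\sim Q+R$ and $C'\sim d\Phi-4Q-2R$. The Euler numbers of $Z$, of $C'$ and of the smooth locus of $C'$ are $24+q+2\nu$, $-4\nu$ and $-8\nu$. Hence
$$c_2(X)=r^2(24+q+2\nu+4\nu)-8r\nu+4\nu,$$
as stated.

Let $\xi$ be the dual of the tautological bundle on $\mathbb P(M_1\oplus M_2)$, so that $u_i$ is a section of $\xi\otimes M_i$ for $i=1,2$. Put $\Lambda=\xi\otimes M_1\otimes M_2$. The sections in $u_1H^0(M_2)+u_2H^0(M_1)$ generate $\Lambda$ and embed each fibre $\mathbb P^1$. Define $\Lambda'$ in the same way from $M_3$ and $M_4$. Then $\Lambda\otimes\Lambda'\otimes\mathcal O(H)$ is very ample on $P$, and we take $\Gamma$ to be its restriction to $X$.

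On $X$ the divisor of $u_1^r$ is $\varphi^*C_1'$, so
$$r\Lambda|_X\sim\varphi^*(C_1'+dF_2)\sim\varphi^*(dF_1+dF_2-Q-R_{12}).$$
The corresponding formula holds for $\Lambda'$, and adding the two gives the class of $\Gamma$. ∎

**Theorem 1.4.** *The surface $X_{r,m}$ is simply-connected.*

*Proof:* Put $\Pi=\pi_1(Z\setminus C')$. Since $Z$ is simply-connected, $\Pi$ is generated by the meridians of $C'$. We shall show that there are at most four of these, forming two mutually inverse pairs, and that they are central.

Let $F$ be an extra fibre in $C_1$ and let $\Delta$ be a small disc about $h_1(F)$. The curve $F$ meets $C_2+C_3+C_4$ transversally in $6d$ distinct points. So the complement of $C$ in $h_1^{-1}(\Delta)\subset W$ is homeomorphic to $\Delta^*\times F^\circ$, where $\Delta^*$ is the punctured disc and $F^\circ$ is a nearby fibre with its $6d$ points on $C$ removed. The fundamental group of this complement is $\mathbb Z\times\pi_1(F^\circ)$, and the first factor is generated by a meridian $\mu$ of $F$. We take our base point in $F^\circ$.

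Let $b\in\pi_1(F^\circ)$ be a meridian of a puncture lying on $C_2$, reached by any path in $F^\circ$. By Lemma 1.1, $\mu b$ is a meridian of the exceptional curve over a point of $F\cap C_2$. That curve is not a component of $C'$, so $\mu b=1$ in $\Pi$. Thus all such loops $b$ have the same image $\beta=\mu^{-1}$ in $\Pi$.

Over the complement $U$ of a suitable finite subset of $\mathbb P^1$, the map $h_1:Z\setminus C'\to\mathbb P^1$ is a topological fibre bundle with fibre $F^\circ$. The fundamental group of the part lying over $U$ surjects onto $\Pi$, by Lemma 1.1. Conjugation by an element of this group acts on the loops in $F^\circ$ through a monodromy homeomorphism, which preserves orientation and permutes the punctures lying on $C_2$. It therefore takes a loop $b$ as above to another such loop. Hence $\beta$ is central in $\Pi$. Every component of $C_2'$ meets the fibre, so every meridian of $C_2'$ is conjugate to $\beta$, and therefore equal to it.

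The same argument, applied to $h_2$ and an extra fibre in $C_2$, shows that all meridians of $C_1'$ are equal. One of them is $\mu=\beta^{-1}$. In the same way all meridians of $C_4'$ are equal to one central element $\beta'$, and those of $C_3'$ are equal to its inverse. So $\Pi$ is an abelian group generated by $\beta$ and $\beta'$.

The cover $\varphi$ is given over $Z\setminus C'$ by a homomorphism $\Pi\to(\mathbb Z/r)^2$ taking $\beta$, $\beta'$ to a basis. Its kernel, which is $\pi_1\big(X\setminus\varphi^{-1}(C')\big)$, is thus generated by $\beta^r$ and $\beta'^r$. These are meridians of components of $\varphi^{-1}(C')$, so $\pi_1(X)=1$ by Lemma 1.1. ∎

Let $g:X\to\mathbb P^1\times\mathbb P^1$ be the map induced by $(h_1,h_2)$, and put $\Theta=g^*\mathcal O(1,1)=\varphi^*(F_1+F_2)$.

**Corollary 1.5.** *For fixed $r$ and $m\to\infty$ we have*
$$\begin{aligned} K_X^2&=\left(\tfrac32r^2-2\right)m^4+O(m^2),&\qquad c_2(X)&=\tfrac12r^2m^4+O(m^2),\\ K_X\cdot\Gamma&=(3r-2)m^4+O(m^2),&\qquad \Gamma^2&=4m^4+O(m^2). \end{aligned}$$
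*Also $K_X\cdot\Theta$ and $\Gamma\cdot\Theta$ are $O(m^2)$, and $\Theta^2=4r^2$. All seven numbers are divisible by $r$.*

*Proof:* The degree of $\varphi$ is $r^2$, and $Q^2=-q$, $R^2=-2\nu$. So Lemma 1.3 gives
$$\begin{aligned} K_X^2&=24(r-1)^2d^2-(3r-4)^2q-2(r-2)^2\nu,\\ K_X\cdot\Gamma&=(r-1)d\,\Phi\cdot(d\Phi+rH)-2(3r-4)q-2(r-2)\nu,\\ \Gamma^2&=(d\Phi+rH)^2-4q-2\nu,\\ K_X\cdot\Theta&=r(r-1)d\,\Phi\cdot(F_1+F_2),\\ \Gamma\cdot\Theta&=r(d\Phi+rH)\cdot(F_1+F_2), \end{aligned}$$
together with $\Theta^2=r^2(F_1+F_2)^2$ and the value of $c_2(X)$. Now substitute the values of $d$, $q$ and $\nu$. ∎

*Remark.* The slope of $X_{r,m}$ tends to $3-4/r^2$ as $m\to\infty$, while $K_X\cdot\Gamma$ is smaller than $K_X^2$ by a factor of order $r$. It is for the second property that we take two roots rather than one. A single root of $f_1f_3/f_2f_4$ would produce hyperelliptic curves over the components of $Q$, and a hyperelliptic curve has no embedding of degree less than its genus. In $X$ the curves over $Q$ have bidegree $(r,r)$ in $\mathbb P^1\times\mathbb P^1$, so they have genus $(r-1)^2$ and degree only $2r$.

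By enlarging the polarisation and blowing up, we can pass from these asymptotic statements to an exact one.

**Theorem 1.6.** *Let $\lambda_1,\dots,\lambda_4$ be rational numbers such that*
$$3\lambda_1+\lambda_2>0,\qquad\lambda_4<0,\qquad\sigma:=-\lambda_1+\lambda_2+\lambda_3-\lambda_4>0.$$
*Then there are simply-connected polarised surfaces $(X,L)$, with $L^2$ arbitrarily large, for which*
$$\lambda_1K_X^2+\lambda_2c_2(X)+\lambda_3K_X\cdot L+\lambda_4L^2=0.$$

*Proof:* We may suppose that the $\lambda_i$ are integers. On $X_{r,m}$ let $\Psi(w)$ be the value of the left-hand side for $L=2\Gamma+w\Theta$. By Corollary 1.5,
$$\Psi(w)=\Psi(0)+bw+4r^2\lambda_4w^2,$$
where $b=O(m^2)$ and $\Psi(0)=cm^4+O(m^2)$, with
$$c=\tfrac12(3\lambda_1+\lambda_2)r^2+(6r-4)\lambda_3-2\lambda_1+16\lambda_4.$$
Fix a multiple $r$ of $\sigma$ so large that $c>0$, and let $m$ be large.

The quadratic $\Psi$ then has exactly one positive root, and this root lies between two positive constant multiples of $m^2$. Let $w$ be the least integer not less than the root. Then
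$$0\le-\Psi(w)\le\Psi(w-1)-\Psi(w)=O(m^2).$$
By Corollary 1.5, $\Psi(w)$ is divisible by $r$, so $t=-\Psi(w)/\sigma$ is an integer. Since $w^2$ has order $m^4$, we have $0\le t\le w^2$.

Let $X$ be the blow-up of $X_{r,m}$ at the $t$ points given by Lemma 1.2, and put $L=2\Gamma+w\Theta-\sum e_j$. Then $X$ is simply-connected by Theorem 1.4, and $L$ is very ample. Each point blown up changes $(K^2,c_2,K\cdot L,L^2)$ by $(-1,1,1,-1)$. So the left-hand side takes the value $\Psi(w)+t\sigma=0$ on $(X,L)$. Finally $L^2\ge4\Gamma^2-t$, which tends to infinity with $m$. ∎

## 2. Surfaces in a given variety

In this section $Y$ is a smooth projective variety of dimension $N$, and $B$ is a very ample divisor on $Y$ such that $K_Y+B$ is ample. We use the same notation for a divisor on a factor of a product and for its pull-back.

**Lemma 2.1.** *Let $X$ be a smooth projective variety of dimension $n\ge2$ with a very ample divisor $L$, and suppose that $N\ge2n+1$. Put $D=L+B$ on $X\times Y$. Let $S$ be the intersection of general members of $|a_1D|,\dots,|a_ND|$, where the $a_i$ are positive integers. Then $S$ is smooth and connected of dimension $n$, the map $\pi_1(S)\to\pi_1(X)\times\pi_1(Y)$ is an isomorphism, and the projection $S\to Y$ is a closed embedding.*

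*Proof:* All but the last statement follow from the theorems of Bertini and Lefschetz. The pairs $(\eta,y)$, where $\eta\subset X$ is a subscheme of length $2$ and $y\in Y$, form a family of dimension $2n+N$. Each $\eta\times\{y\}$ imposes two independent conditions on each of the $N$ very ample linear systems. Since $2N>2n+N$, the general $S$ contains none of these subschemes. So the proper map $S\to Y$ has scheme-theoretic fibres of length at most $1$, and is therefore a closed embedding. ∎

**Theorem 2.2.** *Suppose that $\dim Y\ge5$ and let $s$ be a rational number with $1<s<3$. Then there are smooth surfaces $S\subset Y$, with $K_S$ ample and $K_S^2$ arbitrarily large, such that $\pi_1(S)\to\pi_1(Y)$ is an isomorphism and*
$$c_1^2(S)=s\,c_2(S).$$

*Proof:* Let $(X,L)$ be any simply-connected polarised surface. Let $T\subset X\times Y$ be the threefold cut out by $N-1$ general members of $|D|$, and let $S_a\subset T$ be cut out by a general member of $|aD|$. By Lemma 2.1, $S_a$ embeds in $Y$ and has the same fundamental group.

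The divisor $K_X+3L$ is globally generated, by Kodaira vanishing and Castelnuovo–Mumford regularity. As $N-1\ge4$, it follows that $K_T=\big(K_X+K_Y+(N-1)D\big)|_T$ is ample, and hence so is $K_{S_a}$.

Consider the following intersection numbers on $T$:
$$\alpha=K_T^2\cdot D,\qquad\beta=c_2(T)\cdot D,\qquad\gamma=K_T\cdot D^2,\qquad\delta=D^3.$$
By adjunction,
$$c_1^2(S_a)=a(\alpha+2a\gamma+a^2\delta),\qquad c_2(S_a)=a(\beta+a\gamma+a^2\delta).$$
We compute them on $X\times Y$, using $[T]=D^{N-1}$ and $c(T)=c(X)\,c(Y)\,(1+D)^{-(N-1)}$. With $e=B^N>0$, this gives
$$\alpha=eK_X^2+\ell_1,\qquad\beta=e\,c_2(X)+\ell_2,\qquad\gamma=\ell_3,\qquad\delta=\binom{N+2}{2}e\,L^2.$$
Here each $\ell_j$ is a linear form in $K_X\cdot L$ and $L^2$, with integer coefficients depending only on $(Y,B)$.

Consequently
$$a^{-1}\big(c_1^2(S_a)-s\,c_2(S_a)\big)=\alpha-s\beta+(2-s)a\gamma-(s-1)a^2\delta$$
is a linear form of the kind considered in Theorem 1.6. Its coefficients are independent of $(X,L)$, and as $a\to\infty$ they satisfy
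$$\lambda_1=e,\qquad\lambda_2=-se,\qquad\lambda_3=O(a),\qquad\lambda_4=-(s-1)\binom{N+2}{2}ea^2+O(a).$$
Since $s<3$ we have $3\lambda_1+\lambda_2>0$. Since $s>1$ we can fix $a$ so large that $\lambda_4<0$ and $\sigma>0$. Theorem 1.6 now supplies $(X,L)$ for which $S=S_a$ has slope $s$. We have $K_S^2\ge a^3\delta\ge L^2$, and this can be made as large as we please. ∎

If a finite map to $Y$ is enough, we can go below slope $1$.

**Theorem 2.3.** *Suppose that $\dim Y\ge5$ and let $s$ be a rational number with $\frac12<s<3$. Then there are smooth surfaces $S'$, with $K_{S'}$ ample and $K_{S'}^2$ arbitrarily large, such that $c_1^2(S')=s\,c_2(S')$ and there is a finite map $S'\to Y$ inducing an isomorphism of fundamental groups.*

*Proof:* In the notation of the last proof, let $S'\to S_1$ be the double cover branched along a smooth member of $|2aD|_{S_1}|$. Its canonical divisor is the pull-back of $K_{S_1}+aD$, which is ample.

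The ramification curve is ample, so by the Lefschetz theorem its preimage $\tilde C$ in the universal cover of $S'$ is connected. Hence the covering involution has a lift $\iota$ that fixes $\tilde C$ pointwise. The lifts of the covering involution and of the identity form the group $\pi_1(S')\rtimes\langle\iota\rangle$. Any fixed point of a nontrivial element of this group lies in $\tilde C$, so $\iota$ is the only nontrivial element with a fixed point. By Armstrong's theorem [Ar], $\pi_1(S_1)$ is the quotient of this group by the subgroup generated by the elements with fixed points. Thus $\pi_1(S')\cong\pi_1(S_1)\cong\pi_1(Y)$.

On $S_1$ we have $D^2=\delta$ and $K_{S_1}\cdot D=\gamma+\delta$. Therefore
$$\begin{aligned} c_1^2(S')&=2\big(c_1^2(S_1)+2a(\gamma+\delta)+a^2\delta\big),\\ c_2(S')&=2\big(c_2(S_1)+a(\gamma+\delta)+2a^2\delta\big). \end{aligned}$$
So $\frac12\big(c_1^2(S')-s\,c_2(S')\big)$ is a linear form with
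$$\lambda_1=e,\qquad\lambda_2=-se,\qquad\lambda_3=O(a),\qquad\lambda_4=-(2s-1)\binom{N+2}{2}ea^2+O(a).$$
Since $\frac12<s<3$, Theorem 1.6 applies for large $a$, and we conclude as before. ∎

## 3. Examples

Any property of $Y$ that passes to smooth subvarieties is shared by the surfaces of Theorem 2.2. For instance, if $Y$ is an abelian variety we obtain surfaces of every rational slope in $(1,3)$ with globally generated cotangent bundle.

For negative curvature we use a theorem of Mohsen [Mo]: for every $n\ge2$ there is a smooth complete intersection of dimension $n$ in $\mathbb P^{4n-1}$ on which the Fubini–Study metric induces a metric of negative holomorphic bisectional curvature. Fix such a variety $Y_0$ of dimension $11$. It is simply-connected.

**Theorem 3.1.** *Let $G$ be a projective group and let $s$ be a rational number with $1<s<3$. There are smooth projective surfaces $S$, with $K_S^2$ arbitrarily large, such that $\pi_1(S)\cong G$, $c_1^2(S)=s\,c_2(S)$, and $S$ has a Kähler metric of negative holomorphic bisectional curvature. They can all be found inside $Y_0$.*

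*Proof:* By taking hyperplane sections, or a product with a projective space, we can find a smooth projective fivefold $X$ with fundamental group $G$. Lemma 2.1, applied to $X\times Y_0$, gives a smooth fivefold $Y\subset Y_0$ with $\pi_1(Y)\cong G$. Apply Theorem 2.2 to $Y$. By the Gauss equation, holomorphic bisectional curvature does not increase on passing to a complex submanifold. ∎

Negative bisectional curvature implies that the cotangent bundle is ample, and hence that $K_S$ is ample and $S$ is hyperbolic ([La], Chapter 6). So Theorem 3.1 proves both conjectures of [TU], and the second holds with no restriction on the projective group $G$. Taking $G=1$ and $s>2$, we obtain simply-connected surfaces of positive signature with ample cotangent bundle. I know of no earlier examples of these.

**Corollary 3.2.** *Let $G$ be a projective group. The set of Chern slopes of smooth projective surfaces with fundamental group $G$ and ample cotangent bundle is $\mathbb Q\cap(1,3]$ if $G$ is isomorphic to a torsion-free cocompact lattice in $\mathrm{PU}(2,1)$, and is $\mathbb Q\cap(1,3)$ otherwise. The same is true for compact Kähler surfaces of negative holomorphic bisectional curvature.*

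*Proof:* If $\Omega_S^1$ is ample then $c_1^2-c_2>0$, since this is the top self-intersection of the ample tautological class on its projectivisation. Also $0<c_1^2\le3c_2$, and $c_1^2=3c_2$ exactly when $S$ is a quotient of the ball (see [BHPV]). Such a quotient has negative bisectional curvature. All the other values occur by Theorem 3.1. ∎

**Corollary 3.3.** *For every projective group $G$, every rational number in $(\frac12,3)$ is the Chern slope of a hyperbolic surface with ample canonical bundle and fundamental group $G$. For $G=\mathbb Z^4$ no slope less than $\frac12$ occurs.*

*Proof:* Apply Theorem 2.3 to the fivefold $Y$ in the proof of Theorem 3.1. A surface that is finite over $Y$ contains no entire curve, since $Y$ contains none.

Suppose that $S$ is minimal of general type with $\pi_1(S)\cong\mathbb Z^4$. If its Albanese image were a curve, that curve would be smooth of genus $2$ and its fundamental group would be a quotient of $\mathbb Z^4$, which is impossible. So $S$ has maximal Albanese dimension, and the Severi inequality, proved by Pardini [Pa], gives $K_S^2\ge4\chi(\mathcal O_S)$. By Noether's formula this says that $c_1^2\ge\frac12c_2$. ∎

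Theorem 2.2 is false for threefolds, since every smooth surface of general type in $\mathbb P^3$ has slope less than $1$. For fourfolds the count in Lemma 2.1, applied to tangent vectors only, still gives immersed surfaces of every rational slope in $(1,3)$, but they may have double points. I do not know whether embedded ones exist, even in $\mathbb P^4$.
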